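\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{exs}{Examples}
\newtheorem*{rems}{Remarks}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title[Radford's formula for Gorenstein Hopf algebras]
{Radford's formula for Gorenstein Hopf algebras\\ and Hopf Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Zhang extended Radford's formula for the fourth power of the
antipode to noetherian AS-Gorenstein Hopf algebras, at the cost of an
unidentified inner automorphism, and asked what this automorphism is. We
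prove that it is conjugation by a canonical group-like element. The result
holds over any field and needs no assumption on the antipode. We determine
how this element changes under a Hopf Ore extension. We also exhibit a Hopf
Ore extension which is affine, noetherian and PI, and for which no non-zero
power of the antipode is inner.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}\label{opening}
Radford \cite{Ra} proved that the fourth power of the antipode $S$ of a finite
dimensional Hopf algebra is the composition of two winding automorphisms with
conjugation by a group-like element, and deduced that $S$ has finite order.
Brown and Zhang \cite[Corollary 4.6]{BZ} extended the formula to a noetherian
AS-Gorenstein Hopf algebra $H$ with bijective antipode. They showed that
\begin{equation}\label{BZformula}
S^4=\gamma\circ\tau^r_{\chi}\circ\tau^{\ell}_{\chi^{-1}},
\end{equation}
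where $\chi$ is the character of the homological integral of \cite{LWZ} and
$\gamma$ is conjugation by some unit of $H$. Their proof compares two
descriptions of a bimodule up to isomorphism, and so does not identify the
unit. They asked what $\gamma$ is \cite[\S 4.6]{BZ}, and also whether $S$ has
finite order when $H$ is affine, noetherian and PI \cite[\S 6.2]{BZ}; see also
\cite{Br1}.

The first question is the main subject of this paper, and we return to the
second in $\S$\ref{introPI}. In both cases we use the analysis of Hopf Ore
extensions by Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ}.

\subsection{The fourth power of the antipode}\label{intromain}
Let $H$ be a Hopf algebra over a field $k$, and let $d\geq 0$. We work under
the following hypothesis.
\begin{itemize}
\item[$(\mathrm{G}_d)$] The trivial left $H$-module $k$ has a resolution by
finitely generated projective modules, and $\dim_k\Ext^d_H(k,H)=1$.
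\end{itemize}
Then $H$ acts on the right of $\Ext^d_H(k,H)$ through a character, which we
denote by $\chi$. Every noetherian AS-Gorenstein Hopf algebra of dimension $d$
satisfies $(\mathrm{G}_d)$. This includes all affine noetherian PI Hopf
algebras \cite{WZ} and the standard quantum groups \cite{BG}, \cite[\S 6]{BZ}.
Conjecturally it includes all noetherian Hopf algebras; see \cite{Br1,Br2}.
Twisted Calabi-Yau Hopf algebras satisfy the hypothesis too, whether or not
they are noetherian. The following is proved in $\S$\ref{main}.

\begin{thrm}
Let $H$ be a Hopf algebra satisfying $(\mathrm{G}_d)$. There is a group-like
element $g$ of $H$, canonically determined by $H$ and $d$, such that
\begin{equation}\label{radford}
S^4(h)=g\,\bigl(\chi^{-1}(h_1)\,h_2\,\chi(h_3)\bigr)\,g^{-1}
\qquad\text{for all } h\in H.
\end{equation}
In particular $S$ is bijective. If $H$ is finite dimensional then $g$ is
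Radford's distinguished group-like element.
\end{thrm}

Thus $\gamma=\ad(g)$ in \eqref{BZformula}. A formula with a group-like
element was known for co-Frobenius Hopf algebras \cite{BBT}. It also follows
from \eqref{BZformula} when $H$ has only scalar units, as in
\cite[Theorem 3.2(ix)]{BOZZ}. For noetherian AS-Gorenstein Hopf algebras the
bijectivity hypothesis in \eqref{BZformula} was removed in \cite{LOWY}, with
$\gamma$ still unidentified.

\subsection{The method}\label{intromethod}
Let $T=R[x;\sigma,\delta]$ be a Hopf Ore extension. In
\cite[\S\S 2.2--2.4]{BOZZ}, which generalises \cite{Pa}, coassociativity is
used to force the leading coefficients of $\Delta(x)$ to be group-like.
Applying $\Delta$ to the commutation relation for $x$ then gives
$\sigma=\tau^{\ell}_{\eta}=\ad(a)\circ\tau^r_{\eta}$, for a character $\eta$
and a group-like element $a$. We observe that this argument needs only a
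bimodule of rank one with two commuting coactions, namely $(R+Rx)/R$. We apply
it instead to the bimodule $\Ext^d_{H^e}(H,H\otimes H)$. The work lies in
constructing the two coactions, each of which turns out to be twisted by $S^2$.

In the finite case Radford's formula was derived from Hopf bimodules in
\cite{ENO}. The underlying bimodule of $\Ext^d_{H^e}(H,H\otimes H)$ was found
in \cite{BZ}, and a Hopf bimodule structure on such Ext groups, for Hopf Galois
extensions, is studied by Zhu \cite{Zhu}. What we need in addition is a
commuting pair of coactions, since $g$ is obtained by comparing them.

\subsection{Consequences}\label{introcor}
The next result is proved in $\S$\ref{consequences}. Parts (ii) and (iii)
depend on the unit in \eqref{BZformula} being group-like.

\begin{cor}
Let $H$ satisfy $(\mathrm{G}_d)$.
\begin{enumerate}
\item[(i)] The element $g$ is central in $G(H)$, the character $\chi$ is
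central in $X(H)$, and
$S^{4n}=\ad(g^n)\circ\tau^r_{\chi^n}\circ\tau^{\ell}_{\chi^{-n}}$ for all $n$.
\item[(ii)] $S^4(C)=gCg^{-1}$ for every subcoalgebra $C$ of $H$.
\item[(iii)] Suppose that $H$ is a finite module over its centre. Then $\chi$
has finite order $n$, and $S^{4n}=\ad(g^n)$. Hence $S$ has finite order if and
only if some positive power of $g$ is central in $H$. This is so, for example,
if $G(H)$ is a torsion group.
\end{enumerate}
\end{cor}

\subsection{Hopf Ore extensions}\label{introore}
The element $g$ can be computed one variable at a time. We write $g_H$ for $g$
when the algebra needs to be specified. The proof of the following is in
$\S$\ref{ore}.

\begin{thrm}
Let $T=R[x;\sigma,\delta]$ be a Hopf algebra with $R$ as a Hopf subalgebra,
such that
\begin{equation}\label{HOE}
\Delta(x)=a\otimes x+x\otimes 1+w,\qquad a\in G(R),\quad w\in R\otimes R.
\end{equation}
If $R$ and $T$ are noetherian and AS-Gorenstein, then $g_T=a^{-1}g_R$.
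\end{thrm}

\subsection{The order of the antipode}\label{introPI}
In characteristic 0, an iterated Hopf Ore extension of $k$ which is PI is
commutative \cite[Theorem 5.4]{BOZZ}, and so has $S^2=\id$. The position is
different if one starts from a finite dimensional Hopf algebra and allows a
non-zero $w$ in \eqref{HOE}. The following is proved in $\S$\ref{PI}.

\begin{thrm}
Let $k$ have characteristic $0$. There is a Hopf Ore extension $T$ of a Hopf
$k$-algebra of dimension $8$ such that $T$ is pointed, affine, noetherian and
PI, of GK-dimension one, and no non-zero power of its antipode is an inner
automorphism. In particular its antipode has infinite order.
\end{thrm}

So the second question in $\S$\ref{opening} has a negative answer. We make no
claim that $T$ itself is new: pointed Hopf algebras of this shape are
classified in \cite{HYZ} and \cite{WZZ}, and we expect $T$ to occur there. The
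formulas of \cite{WLD} appear to give non-pointed PI examples with antipode of
infinite order as well. Those algebras are finite over their centres, so a
power of $S$ is inner in that case.

\subsection{Notation}\label{notation}
The field $k$ is arbitrary except in $\S$\ref{PI}, and antipodes are not
assumed to be bijective. We write $\Delta(h)=h_1\otimes h_2$. Left and right
coactions are written $m\mapsto m_{(-1)}\otimes m_{(0)}$ and
$m\mapsto m_{(0)}\otimes m_{(1)}$. The group of group-like elements of $H$ is
$G(H)$. The group of characters under convolution is $X(H)$, so that
$\eta^{-1}=\eta S$ and $\eta S^2=\eta$ for $\eta\in X(H)$. We set
$$\tau^{\ell}_{\eta}(h)=\eta(h_1)h_2,\qquad \tau^r_{\eta}(h)=h_1\eta(h_2),
\qquad \ad(g)(h)=ghg^{-1}.$$
Bimodules are identified with modules over $H^e=H\otimes H^{\mathrm{op}}$.
A noetherian Hopf algebra is \emph{AS-Gorenstein of dimension $d$} if, on each
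side, it has injective dimension $d$, and $\Ext^i_H(k,H)$ is zero for $i\neq d$
and one-dimensional for $i=d$.

\section{Hopf bimodules of rank one}
\subsection{Definition}\label{twisted}
We need Hopf bimodules in which the compatibility conditions are twisted.

\begin{defn}
Let $\alpha$ be a bialgebra endomorphism of $H$. An \emph{$\alpha$-Hopf
bimodule} is an $H$-bimodule $M$ which is also an $H$-bicomodule, with left
coaction $\lambda$ and right coaction $\rho$, such that for $b,c\in H$ and
$m\in M$
\begin{align}
\lambda(bmc)&=\alpha(b_1)\,m_{(-1)}\,c_1\otimes b_2\,m_{(0)}\,c_2,\label{left}\\
\rho(bmc)&=b_1\,m_{(0)}\,c_1\otimes b_2\,m_{(1)}\,\alpha(c_2).\label{right}
\end{align}
When $\alpha=\id$ we say simply that $M$ is a \emph{Hopf bimodule}.
\end{defn}

A Hopf bimodule is free as a right module, by the fundamental theorem of Hopf
modules \cite[Theorem 1.9.4]{Mon}. The tensor product over $H$ of two Hopf
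bimodules is again one, with the diagonal coactions.

\subsection{The rank one case}\label{rankone}
The next lemma isolates the argument from \cite[\S\S 2.2--2.4]{BOZZ}.

\begin{lemma}
Let $M$ be an $\alpha$-Hopf bimodule. Suppose that $M$ is free as a left module
on one element $\omega$, with $\rho(\omega)=\omega\otimes 1$. Define an algebra
endomorphism $\nu$ of $H$ by $\omega c=\nu(c)\omega$, and put
$\eta=\varepsilon\nu$.
\begin{enumerate}
\item[(i)] $\{m\in M:\rho(m)=m\otimes 1\}=k\omega$, and
$\lambda(\omega)=g\otimes\omega$ for some $g\in G(H)$.
\item[(ii)] For all $c\in H$,
$$\Delta\nu(c)=\nu(c_1)\otimes\alpha(c_2),\qquad
(\alpha\otimes\id)\Delta\nu(c)=gc_1g^{-1}\otimes\nu(c_2).$$
\item[(iii)] $\nu=\alpha\circ\tau^{\ell}_{\eta}$ and
$\alpha^2\circ\tau^{\ell}_{\eta}=\ad(g)\circ\tau^r_{\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{right}, $\rho(h\omega)=h_1\omega\otimes h_2$. So $h\omega$ is
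$\rho$-coinvariant exactly when $\Delta(h)=h\otimes 1$, that is, when $h\in k$.
The two coactions commute, so
$(\id\otimes\rho)\lambda(\omega)=\lambda(\omega)\otimes 1$. Hence
$\lambda(\omega)=g\otimes\omega$ for some $g\in H$. Coassociativity and the
counit axiom for $\lambda$ show that $g$ is group-like.

(ii) Applying $\rho$ and $\lambda$ to $\omega c=\nu(c)\omega$ gives
\begin{align*}
\nu(c_1)\omega\otimes\alpha(c_2)&=\nu(c)_1\omega\otimes\nu(c)_2,\\
gc_1\otimes\nu(c_2)\omega&=\alpha(\nu(c)_1)g\otimes\nu(c)_2\omega .
\end{align*}
Now compare the coefficients of $\omega$.

(iii) Apply $\varepsilon\otimes\id$ to the first identity in (ii) to get
$\nu=\alpha\tau^{\ell}_{\eta}$. Apply $\id\otimes\varepsilon$ to the second to
get $\alpha\nu=\ad(g)\tau^r_{\eta}$.
\end{proof}

\subsection{The bimodule of a Hopf Ore extension}\label{leading}
Let $T=R[x;\sigma,\delta]$ satisfy \eqref{HOE}, and set $L=(R+Rx)/R$. The
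coproduct of $T$ induces a map $L\to(R\otimes L)\oplus(L\otimes R)$. Its two
components make $L$ a Hopf bimodule over $R$, with
$$\bar xr=\sigma(r)\bar x,\qquad \lambda(\bar x)=a\otimes\bar x,\qquad
\rho(\bar x)=\bar x\otimes 1.$$
Lemma \ref{rankone}(iii), with $\alpha=\id$, now recovers
\cite[Theorem 2.4(i)(d)]{BOZZ}. Lemma \ref{rankone}(ii), with
$c=\sigma^{-1}(r)$, gives
\begin{equation}\label{sigma}
\Delta\sigma^{-1}(r)=\sigma^{-1}(r_1)\otimes r_2
=a^{-1}r_1a\otimes\sigma^{-1}(r_2)\qquad(r\in R).
\end{equation}

\section{Coactions on Hochschild cohomology}
\subsection{Two operations on bimodule maps}\label{operations}
Let $E=E_H=H\otimes H$. It has two commuting bimodule structures, the
\emph{outer} and the \emph{inner}:
$$b(u\otimes v)c=bu\otimes vc,\qquad b*(u\otimes v)*c=uc\otimes bv.$$
All Hom and Ext groups with values in $E$ are formed with the outer structure,
and they inherit the inner one. For a vector space $V$, the actions on
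$E\otimes V$ and $V\otimes E$ are those on the factor $E$.

Let $Q$ be a Hopf bimodule and let $f\in\Hom_{H^e}(Q,E)$. For $q\in Q$ write
$f(q_{(0)})=u\otimes v$, suppressing summation, and define
\begin{align}
(\rho f)(q)&=u_1\otimes v_1\otimes v_2\,S(q_{(1)})\,S^2(u_2)\ \in E\otimes H,
\label{rho}\\
(\lambda f)(q)&=S^2(v_1)\,S(q_{(-1)})\,u_1\otimes u_2\otimes v_2\ \in H\otimes E.
\label{lambda}
\end{align}
The same formulas apply to maps with values in $E\otimes V$ or $V\otimes E$.
The factor $V$ is carried along unchanged, and the new factor $H$ is placed
next to $E$. Both operations commute with composition by morphisms of Hopf
bimodules $Q'\to Q$.

\begin{lemma}
\begin{enumerate}
\item[(i)] $\rho f$ and $\lambda f$ are bimodule maps.
\item[(ii)] $(\id_E\otimes\varepsilon)\rho f=f=(\varepsilon\otimes\id_E)\lambda f$,
and
$$\rho\rho f=(\id_E\otimes\Delta)\rho f,\qquad
\lambda\lambda f=(\Delta\otimes\id_E)\lambda f,\qquad
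\lambda\rho f=\rho\lambda f.$$
\item[(iii)] For the inner actions, $\lambda$ and $\rho$ satisfy \eqref{left}
and \eqref{right} with $\alpha=S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Applying $S$ to the antipode axioms gives
\begin{equation}\label{anti}
S(h_2)S^2(h_1)=\varepsilon(h)=S^2(h_2)S(h_1)\qquad(h\in H).
\end{equation}
For $b,c\in H$ we have
\begin{align*}
(\rho f)(bqc)&=b_1u_1\otimes v_1c_1\otimes
v_2\,c_2S(c_3)\,S(q_{(1)})\,S(b_3)S^2(b_2)\,S^2(u_2),\\
(\lambda f)(bqc)&=S^2(v_1)\,S^2(c_2)S(c_1)\,S(q_{(-1)})\,S(b_1)b_2\,u_1
\otimes b_3u_2\otimes v_2c_3 .
\end{align*}
By the antipode axioms and \eqref{anti}, these equal $b\,(\rho f)(q)\,c$ and
$b\,(\lambda f)(q)\,c$.

(ii) The counit identities are clear. Since $S$ reverses the coproduct, both
sides of the three remaining identities, evaluated at $q$, are respectively
\begin{gather*}
u_1\otimes v_1\otimes v_2S(q_{(2)})S^2(u_2)\otimes v_3S(q_{(1)})S^2(u_3),\\
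S^2(v_1)S(q_{(-1)})u_1\otimes S^2(v_2)S(q_{(-2)})u_2\otimes u_3\otimes v_3,\\
S^2(v_1)S(q_{(-1)})u_1\otimes u_2\otimes v_2\otimes v_3S(q_{(1)})S^2(u_3).
\end{gather*}

(iii) Replacing $f$ by $b*f*c$ replaces $u\otimes v$ by $uc\otimes bv$. Then
\eqref{rho} and \eqref{lambda} become
\begin{gather*}
u_1c_1\otimes b_1v_1\otimes b_2\,\bigl(v_2S(q_{(1)})S^2(u_2)\bigr)\,S^2(c_2),\\
S^2(b_1)\,\bigl(S^2(v_1)S(q_{(-1)})u_1\bigr)\,c_1\otimes u_2c_2\otimes b_2v_2,
\end{gather*}
as required.
\end{proof}

\subsection{Passage to cohomology}\label{derived}
A \emph{Hopf resolution} of a Hopf bimodule $Q$ is a resolution of $Q$ in the
category of Hopf bimodules whose terms are projective as bimodules. The bar
resolution $B=B(H)$, with $B_n=H^{\otimes(n+2)}$ and the diagonal coactions, is
a Hopf resolution of $H$. Since $Q$ is free as a right module, $B\otimes_HQ$ is
a Hopf resolution of $Q$. By Lemma \ref{operations}, any Hopf resolution of $Q$
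yields maps
\begin{equation}\label{extmaps}
\begin{split}
\rho&:\Ext^i_{H^e}(Q,E)\longrightarrow\Ext^i_{H^e}(Q,E\otimes H),\\
\lambda&:\Ext^i_{H^e}(Q,E)\longrightarrow\Ext^i_{H^e}(Q,H\otimes E).
\end{split}
\end{equation}

\begin{lemma}
The maps \eqref{extmaps} do not depend on the Hopf resolution. They commute
with the connecting homomorphisms of short exact sequences of Hopf bimodules.
\end{lemma}

\begin{proof}
Let $P$ be a Hopf resolution of $Q$. Then so is the total complex of
$B\otimes_HP$. It maps to both $P$ and $B\otimes_HQ$ by morphisms of complexes
of Hopf bimodules lifting the identity of $Q$. This proves the first claim.
The functor $B\otimes_H-$ takes a short exact sequence of Hopf bimodules to a
short exact sequence of Hopf resolutions. Since $\rho$ and $\lambda$ are
natural, the second claim follows.
\end{proof}

\subsection{The bimodules $\Omega^i$}\label{omega}
Set $\Omega^i=\Omega^i_H=\Ext^i_{H^e}(H,E)$. The description of its bimodule
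structure in (ii) below is that of \cite[\S 4.5]{BZ}. We give the proof because
we need the explicit map, and because $S$ is not yet known to be bijective.

\begin{prop}
Suppose that the trivial left module $k$ has a resolution by finitely generated
projective modules. Let $i\geq 0$.
\begin{enumerate}
\item[(i)] The maps \eqref{extmaps} make $\Omega^i$ an $S^2$-Hopf bimodule.
\item[(ii)] There is a linear map $\iota:\Ext^i_H(k,H)\to\Omega^i$ such that
$$\Ext^i_H(k,H)\otimes H\longrightarrow\Omega^i:\ \Lambda\otimes h\mapsto
h*\iota(\Lambda)$$
is bijective, and $\iota(\Lambda)*c=S^2(c_2)*\iota(\Lambda c_1)$ for $c\in H$.
\item[(iii)] $\rho(\iota(\Lambda))=\iota(\Lambda)\otimes 1$ for all $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For a bimodule $M$, let $M^{\ad}$ be $M$ with the left action
$h\cdot m=h_1mS(h_2)$. For $\bh\in H^{\otimes i}$, let $|\bh|\in H$ be the
product of its factors, and let $\bh_1\otimes\bh_2$ be its coproduct in the
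coalgebra $H^{\otimes i}$. Identify a bimodule map $f:B_i\to M$ with the cochain
$\bh\mapsto f(1\otimes\bh\otimes 1)$. The assignments
\begin{equation}\label{adjoint}
\varphi\mapsto\bigl(\bh\mapsto\varphi(\bh_1)S(|\bh_2|)\bigr),\qquad
\psi\mapsto\bigl(\bh\mapsto\psi(\bh_1)\,|\bh_2|\bigr)
\end{equation}
are mutually inverse on $\Hom_k(H^{\otimes i},M)$. The first converts the
Hochschild differential into the standard differential for
$\Ext_H(k,M^{\ad})$: the first face becomes the action on $M^{\ad}$, the inner
faces are unchanged, and the last face becomes the counit. This gives the
well-known isomorphism
$$\Ext^i_{H^e}(H,M)\cong\Ext^i_H(k,M^{\ad}),$$
natural in $M$. By the hypothesis on $k$, both sides commute with direct sums.

(i) By the last sentence, $\Ext^i_{H^e}(H,E\otimes V)=\Omega^i\otimes V$ for
every vector space $V$, and likewise for $V\otimes E$. Under these
identifications the operations with $V$ carried along become
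$\rho\otimes\id_V$ and $\id_V\otimes\lambda$ (with the factors suitably
ordered). So Lemma \ref{operations} gives (i).

(ii) Define $\theta:H\otimes H\to E^{\ad}$ by
$\theta(u\otimes h)=u_1\otimes hS(u_2)$. This is a map of left modules, where
$H$ acts on the first factor of the source. By \eqref{anti} it is bijective,
with inverse $u\otimes v\mapsto u_1\otimes vS^2(u_2)$. Using \eqref{anti} once
more,
$$b*\theta(u\otimes h)*c=\theta\bigl(uc_1\otimes bhS^2(c_2)\bigr).$$
Thus $\theta$ induces an isomorphism $\Ext^i_H(k,H)\otimes H\to\Omega^i$. Let
$\iota(\Lambda)$ be the image of $\Lambda\otimes 1$. The displayed identity
gives (ii).

(iii) Represent $\Lambda$ by a cocycle $\psi:H^{\otimes i}\to H$, and write
$u=\psi(\bh_1)$. By \eqref{adjoint}, $\iota(\Lambda)$ is represented by
$$f(\bh)=u_1\otimes S(u_2)\,|\bh_2|.$$
Substituting in \eqref{rho} and using \eqref{anti},
\begin{align*}
(\rho f)(\bh)&=u_1\otimes S(u_4)|\bh_2|\otimes
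S(u_3)\,|\bh_3|\,S(|\bh_4|)\,S^2(u_2)\\
&=u_1\otimes S(u_4)|\bh_2|\otimes S(u_3)S^2(u_2)\;=\;f(\bh)\otimes 1. \qedhere
\end{align*}
\end{proof}

\section{The formula for $S^4$}
\subsection{Proof of Theorem \ref{intromain}}\label{main}
Let $H$ satisfy $(\mathrm{G}_d)$, let $\Lambda$ span $\Ext^d_H(k,H)$, and put
$\omega=\iota(\Lambda)$. By Proposition \ref{omega}, $\Omega^d$ is an
$S^2$-Hopf bimodule which is free as a left module on $\omega$. Moreover
$\rho(\omega)=\omega\otimes 1$, and
\begin{equation}\label{nakayama}
\omega*c=\nu(c)*\omega,\qquad\text{where }\ \nu(c)=\chi(c_1)S^2(c_2).
\end{equation}
So Lemma \ref{rankone} applies, with $\alpha=S^2$ and
$\eta=\varepsilon\nu=\chi$. Part (i) of that lemma defines $g\in G(H)$ by
\begin{equation}\label{defg}
\lambda(\omega)=g\otimes\omega .
\end{equation}
The only choice made is that of $\omega$ up to a scalar, so $g$ is canonical.
Part (iii) gives $S^4\circ\tau^{\ell}_{\chi}=\ad(g)\circ\tau^r_{\chi}$, which is
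\eqref{radford}. Winding automorphisms and $\ad(g)$ are bijective, so $S^4$ is
bijective, and hence so is $S$.

Now suppose that $H$ is finite dimensional. Then $d=0$, the element $\Lambda$ is
a left integral in $H$, and $\omega=\Lambda_1\otimes S(\Lambda_2)$. Equation
\eqref{defg} reads
$$S^3(\Lambda_4)\Lambda_1\otimes\Lambda_2\otimes S(\Lambda_3)
=g\otimes\Lambda_1\otimes S(\Lambda_2).$$
Applying the map $h\otimes u\otimes v\mapsto S(v)h\otimes u$ gives
$$\Lambda_1\otimes\Lambda_2=S^2(\Lambda_2)g\otimes\Lambda_1 .$$
Let $\mu\in H^*$ be a non-zero integral with $\mu(h_1)h_2=\mu(h)1$ for all $h$.
Then $\mu(\Lambda)\neq 0$, and applying $\id\otimes\mu$ yields
$\Lambda_1\mu(\Lambda_2)=\mu(\Lambda)g$. The distinguished group-like element
$g'$ is defined by $h_1\mu(h_2)=\mu(h)g'$ for all $h\in H$. Hence $g=g'$. \qed

\begin{rems}
\begin{enumerate}
\item[(i)] Suppose that $H$ is twisted Calabi-Yau of dimension $d$. Then $H$
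has a finite resolution by finitely generated projective bimodules, and
$\Omega^d$ is free of rank one on each side. Applying $-\otimes_Hk$ to the
resolution and using Proposition \ref{omega}(ii), we see that $(\mathrm{G}_d)$
holds.
\item[(ii)] If $H$ is cocommutative then $S^2=\id$, and \eqref{rho} and
\eqref{lambda} agree on the bar resolution up to the position of the new
factor. Hence $g=1$.
\end{enumerate}
\end{rems}

\subsection{Proof of Corollary \ref{introcor}}\label{consequences}
(i) Evaluating \eqref{radford} at $h\in G(H)$ gives $h=ghg^{-1}$. Applying
$\eta\in X(H)$ to \eqref{radford} gives $\eta=\chi^{-1}\eta\chi$. Left winding
automorphisms commute with right ones. Since $g$ is group-like, $\ad(g)$
commutes with both kinds. The formula for $S^{4n}$ follows.

(ii) A winding automorphism and its inverse both map every subcoalgebra into
itself. Now use \eqref{radford}.

(iii) Let $Z$ be the centre of $H$, and let $z\in Z$. On $E$, the two inner
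actions of $z$ coincide with the two outer ones, with sides exchanged. The two
outer actions of $z$ agree on $\Ext_{H^e}(H,E)$, because they agree on $H$.
Hence $z*\omega=\omega*z$, and so $\nu(z)=z$.

By \eqref{nakayama}, $\eta\nu=\chi\eta$ for every character $\eta$. Thus
$\chi^m=\varepsilon\nu^m$ agrees with $\varepsilon$ on $Z$, for all $m\geq 0$.
All these characters therefore factor through the finite dimensional algebra
$H/(Z\cap\ker\varepsilon)H$, and so $\chi$ has finite order $n$. (This much is
known; see \cite[\S 6.2]{BZ}.) By (i), $S^{4nm}=\ad(g^{nm})$ for all $m$, and
the remaining claims follow. \qed

\section{Hopf Ore extensions}
\subsection{Proof of Theorem \ref{introore}}\label{ore}
Let $R$ have dimension $d$, and let $L$ be as in $\S$\ref{leading}. Put
$$Q_0=T\otimes_RT,\qquad Q_1=T\otimes_RL\otimes_RT.$$
With the diagonal coactions, these are Hopf bimodules over $T$.

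\textbf{Step 1:} There is an exact sequence of Hopf bimodules
\begin{equation}\label{ses}
0\longrightarrow Q_1\longrightarrow Q_0\longrightarrow T\longrightarrow 0,
\end{equation}
in which $1\otimes\bar x\otimes 1\mapsto x\otimes 1-1\otimes x$ and the second
map is multiplication.

The map $\ell\mapsto\ell\otimes 1-1\otimes\ell$ from $R+Rx$ to $Q_0$ is an
$R$-bimodule map which vanishes on $R$, so the first map is well defined. It
kills the contribution of $w$ to both coactions. Hence $x\otimes 1-1\otimes x$
has left coaction given by $a$ and trivial right coaction, as does $\bar x$,
and the first map is colinear. For exactness, filter by total degree in $x$.
In degree $n$ the associated graded sequence is
$$0\longrightarrow (Rx^n)^{\oplus n}\longrightarrow (Rx^n)^{\oplus(n+1)}
\longrightarrow Rx^n\longrightarrow 0,$$
with maps given by successive differences and by summation. This is exact.

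\textbf{Step 2:} $T$ has dimension $d+1$.

The sequence \eqref{ses} splits as a sequence of right modules, so
$$0\longrightarrow T\otimes_R(L\otimes_Rk)\longrightarrow T\otimes_Rk
\longrightarrow k\longrightarrow 0$$
is exact. The $R$-module $L\otimes_Rk$ is a twist of $k$ by an automorphism.
So for $M=k$ and for $M=L\otimes_Rk$, the group
$$\Ext^i_T(T\otimes_RM,T)\cong\Ext^i_R(M,R)\otimes_RT$$
vanishes unless $i=d$. Therefore $\Ext^i_T(k,T)=0$ for $i\neq d,d+1$, and
$\Ext^d_T(k,T)$ embeds in $\Ext^d_R(k,R)\otimes_RT$. The latter is a free
$k[x]$-module, so it has no non-zero finite dimensional submodule. Since $T$ is
AS-Gorenstein, its dimension must be $d+1$.

\textbf{Step 3:} The bimodule $\Ext^d_{R^e}(L,E_R)$ is generated by a class
$\xi$ with
\begin{equation}\label{xi}
\rho(\xi)=\xi\otimes 1,\qquad\lambda(\xi)=a^{-1}g_R\otimes\xi .
\end{equation}

Use the Hopf resolution $B(R)\otimes_RL$ of $L$. Its elements can be written
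uniquely as $q\otimes\bar x$ with $q\in B(R)$, and
$(q\otimes\bar x)r=q\sigma(r)\otimes\bar x$. The coactions send $q\otimes\bar x$
to $q_{(-1)}a\otimes(q_{(0)}\otimes\bar x)$ and to
$(q_{(0)}\otimes\bar x)\otimes q_{(1)}$. For a bimodule map $f:B(R)_i\to E_R$
set
$$\widetilde f(q\otimes\bar x)=(\id\otimes\sigma^{-1})f(q).$$
Then $f\mapsto\widetilde f$ is an isomorphism of complexes, and it takes
$b*f*c$ to $\sigma^{-1}(b)*\widetilde f*c$. It is defined in the same way for
maps with values in $E_R\otimes R$ or $R\otimes E_R$.

The first expression for $\Delta\sigma^{-1}$ in \eqref{sigma} gives
$\rho\widetilde f=\widetilde{\rho f}$. With $f(q_{(0)})=u\otimes v$, the second
gives
\begin{align*}
(\lambda\widetilde f)(q\otimes\bar x)
&=S^2(a^{-1}v_1a)\,S(q_{(-1)}a)\,u_1\otimes u_2\otimes\sigma^{-1}(v_2)\\
&=a^{-1}S^2(v_1)S(q_{(-1)})u_1\otimes u_2\otimes\sigma^{-1}(v_2).
\end{align*}
That is, $\lambda\widetilde f$ is $\widetilde{\lambda f}$ with its first factor
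multiplied on the left by $a^{-1}$. Now take $f$ to be a cocycle representing
the generator $\omega$ of $\Omega^d_R$, and let $\xi$ be the class of
$\widetilde f$.

\textbf{Step 4:} $g_T=a^{-1}g_R$.

Let $M$ be $R$ or $L$. Since $T$ is free over $R$ on each side, applying
$T\otimes_R-\otimes_RT$ to a Hopf resolution of $M$ gives a Hopf resolution of
$T\otimes_RM\otimes_RT$. As an outer $R$-bimodule, $E_T$ is the direct sum of
the subspaces $x^n*E_R*x^m$, for $m,n\geq 0$. The functor $\Ext^i_{R^e}(M,-)$
commutes with direct sums: for $M=R$ this was shown in $\S$\ref{omega}, and $L$
is a twist of $R$. Hence
\begin{equation}\label{induce}
\Ext^i_{T^e}(T\otimes_RM\otimes_RT,E_T)
=\bigoplus_{m,n\geq 0}x^n*\Ext^i_{R^e}(M,E_R)*x^m .
\end{equation}

Taking $M=L$, we see that $\xi$ generates $\Ext^d_{T^e}(Q_1,E_T)$ as a
$T$-bimodule. The identities \eqref{xi} remain valid over $T$. Indeed, a
$T$-bimodule map on the induced resolution is determined by its restriction to
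the resolution over $R$, and there the formulas \eqref{rho} and \eqref{lambda}
for $R$ and for $T$ agree.

Taking $M=R$ in \eqref{induce}, and using $\Omega^{d+1}_R=0$ from Proposition
\ref{omega}(ii), we get $\Ext^{d+1}_{T^e}(Q_0,E_T)=0$. So the connecting
homomorphism
$$\partial:\Ext^d_{T^e}(Q_1,E_T)\longrightarrow\Omega^{d+1}_T$$
of \eqref{ses} is a surjective bimodule map. Its target is non-zero by Step 2,
so $\partial\xi\neq 0$. By Lemma \ref{derived}, $\partial\xi$ satisfies the
identities \eqref{xi}. The first of these, with Lemma \ref{rankone}(i), shows
that $\partial\xi$ is a scalar multiple of the generator $\omega$ of
$\Omega^{d+1}_T$. The second then gives $g_T=a^{-1}g_R$, by \eqref{defg}. \qed

\begin{exs}
Let $q\in k^{\times}$ with $q^2\neq 1$. Consider $U_q(\mathfrak{sl}_2)$, with
generators $e,f,K^{\pm1}$ and
$$\Delta(e)=K\otimes e+e\otimes 1,\qquad
\Delta(f)=1\otimes f+f\otimes K^{-1}.$$
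It is obtained from $k[K^{\pm1}]$ by adjoining first $e$ and then $fK$. Both
steps have the form \eqref{HOE} with $a=K$ and $w=0$, and all three algebras
are AS-Gorenstein \cite{BG}. By Remark \ref{main}(ii), $g=1$ for $k[K^{\pm1}]$.
\begin{enumerate}
\item[(i)] The Borel subalgebra $k\langle K^{\pm1},e\rangle$ has $g=K^{-1}$.
\item[(ii)] $U_q(\mathfrak{sl}_2)$ has $g=K^{-2}$, in agreement with the
familiar formula $S^2=\ad(K^{-1})$.
\end{enumerate}
\end{exs}

\subsection{Proof of Theorem \ref{introPI}}\label{PI}
Let $k$ have characteristic 0. Let $R$ be the well-known pointed Hopf algebra
of dimension 8 generated by $t$ and $y$, with
\begin{gather*}
t^4=1,\qquad ty=-yt,\qquad y^2=1-t^2,\\
\Delta(t)=t\otimes t,\qquad\Delta(y)=y\otimes 1+t\otimes y,\qquad
S(y)=-t^{-1}y.
\end{gather*}
Put $a=t^2$. This is a central group-like element with $a^2=1$. Since
$(1+a)y^2=0$, there is a derivation $\delta$ of $R$ with
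$$\delta(t)=0,\qquad\delta(y)=2(1+a)y.$$
Let $T=R[x;\delta]$, and define
$$\Delta(x)=a\otimes x+x\otimes 1+w,\qquad w=ty\otimes y,\qquad
\varepsilon(x)=0.$$

\textbf{Step 1:} $T$ is a pointed Hopf algebra.

We first check that $\Delta$ respects the relations of $T$. Each term of
$\Delta(x)$ commutes with $t\otimes t$. Put $Y=y\otimes 1$ and $Z=t\otimes y$.
Then
$$\Delta(y)=Y+Z,\quad w=ZY=-YZ,\quad Y^2=(1-a)\otimes 1,\quad
Z^2=a\otimes(1-a).$$
It follows that
\begin{align*}
[x\otimes 1,\,Y+Z]&=2\bigl((1+a)\otimes 1\bigr)Y,\\
[a\otimes x,\,Y+Z]&=2\bigl(a\otimes(1+a)\bigr)Z,\\
[w,\,Y+Z]&=2\bigl((1-a)\otimes 1\bigr)Z-2\bigl(a\otimes(1-a)\bigr)Y .
\end{align*}
The sum of these is $2(1\otimes 1+a\otimes a)(Y+Z)=\Delta\delta(y)$. So $\Delta$
extends to an algebra map on $T$. So does $\varepsilon$, because
$\varepsilon\delta=0$, and the counit axiom is clear.

Coassociativity on $x$ is equivalent to
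$$w\otimes 1+(\Delta\otimes\id)(w)=a\otimes w+(\id\otimes\Delta)(w).$$
Both sides equal
$ty\otimes y\otimes 1+ty\otimes t\otimes y+a\otimes ty\otimes y$. Hence $T$ is a
bialgebra. Degree in $x$ defines a coalgebra filtration, so the coradical of
$T$ lies in $R$, by \cite[Lemma 5.3.4]{Mon}. It is therefore the group algebra
of $\langle t\rangle$. By \cite[Lemma 5.2.10]{Mon}, $T$ has an antipode.

\textbf{Step 2:} $T$ is affine, noetherian and PI, of GK-dimension one.

The algebra $T$ is free of rank 8 on each side over its commutative subalgebra
$k[x]$. In particular it embeds in $M_8(k[x])$, and the claims follow.

\textbf{Step 3:} No non-zero power of $S$ is an inner automorphism.

The antipode axiom gives $aS(x)+x+tyS(y)=0$, and $tyS(y)=y^2=1-a$. Thus
$$S(x)=-ax+1-a,\qquad S^2(x)=x+2(1-a).$$
The element $p=(1-a)/2$ is a non-zero central idempotent of $T$ which is fixed
by $S$. Since $p\,\delta(R)=0$, the element $px$ is also central. For every
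integer $m$,
$$S^{2m}(px)=px+4mp .$$
So $S^{2m}$ moves a central element whenever $m\neq 0$, and is not inner. Odd
powers of $S$ are anti-automorphisms of the noncommutative algebra $T$, so they
are not automorphisms. \qed

\begin{rems}
\begin{enumerate}
\item[(i)] The term $w$ is essential. If $R$ is finite dimensional and $w=0$ in
\eqref{HOE}, then $S^2(x)=a^{-1}xa$, and $S$ has finite order on $T$. So the
extensions of \cite{Pa} cannot produce such an example.
\item[(ii)] The algebra $T$ is AS-Gorenstein by \cite{WZ}, and $G(T)$ is
finite. By Corollary \ref{introcor}(i), its character $\chi$ has infinite
order. Thus the hypothesis on the centre in Corollary \ref{introcor}(iii)
cannot be weakened to the existence of a polynomial identity.
\end{enumerate}
\end{rems}

The algebra $T$ is not semiprime, since $(1+a)y$ generates a non-zero ideal of
square zero. We leave the following open.

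\begin{question}
Does the antipode have finite order for every affine noetherian PI Hopf algebra
which is a domain?
\end{question}

\end{document}
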